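\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Hloc}{H^{-1}_{\mathrm{loc}}(\mathbb D)}
\newcommand{\CR}{\operatorname{CR}}

\title{A short proof that CLE$_4$ cuts a critical LQG disk\\ into independent LQG disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ang and Gwynne proved that the loops of a CLE$_4$ on an independent critical Liouville quantum gravity (LQG) disk enclose critical LQG disks, which are conditionally independent given their boundary lengths. We give a shorter proof. As in the original argument, we let $\gamma\to2^-$ in the subcritical theorem of Miller, Sheffield, and Werner. We view that theorem as saying that i.i.d.\ disks, scaled by an independent sequence, are mapped conformally onto the interiors of the loops, and we take a limit of the conformal maps using Montel's theorem. This requires no topology on LQG surfaces, no limits of conditional laws, and no re-weighting by area. The same argument gives the convergence of the loop lengths, and hence their description by the jumps of a $3/2$-stable process.
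\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

For $\gamma\in(0,2]$, a $\gamma$-Liouville quantum gravity (LQG) surface is, informally, a planar domain in which area is measured by $e^{\gamma\Phi(z)}\,d^2z$, where $\Phi$ is a variant of the Gaussian free field (GFF). See~\cite{BP} for an introduction. Beginning with Sheffield's quantum zipper~\cite{She16}, many theorems have shown that a suitable Schramm-Loewner evolution (SLE) with $\kappa=\gamma^2$ cuts such a surface into independent pieces with explicit laws. Most were first proven for $\gamma<2$. Some have since been carried to the \textbf{critical} value $\gamma=2$ by taking limits~\cite{HP21,AHPS23}.

This note is about the case where the cutting is done by the \textbf{(non-nested) conformal loop ensemble} CLE$_\kappa$~\cite{She09,SW12}. For $\kappa\in(8/3,4]$, this is a countably infinite family $\Gamma$ of SLE$_\kappa$-type simple loops in the unit disk $\D$, with a conformally invariant law. We write $U_\ell$ for the open region enclosed by $\ell\in\Gamma$. These regions are disjoint, and each fixed point of $\D$ a.s.\ lies in one of them. The surface to be cut is the \textbf{LQG disk} of~\cite{DMS21,HRV18} (Definition~\ref{def-disk}). We give a new proof of the following theorem of Ang and Gwynne.

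\begin{thm}[{\cite[Theorem 1.1]{AG23a}}] \label{thm-main}
Let $(\D,\Phi)$ be a critical LQG disk with boundary length $1$, and let $\Gamma$ be an independent CLE$_4$ in $\D$. List its loops as $\ell^1,\ell^2,\dots$ so that their critical LQG lengths $L^1,L^2,\dots$ are in decreasing order. Given $\{L^j\}_{j\in\N}$, the LQG surfaces $(U_{\ell^j},\Phi|_{U_{\ell^j}})$ are conditionally independent, and the $j$th one is a critical LQG disk with boundary length $L^j$.
\end{thm}

This theorem underlies the coupling of CLE$_4$ with supercritical LQG in~\cite{AG23b}. Its counterpart for $\gamma\in(\sqrt{8/3},2)$ is due to Miller, Sheffield, and Werner~\cite{MSW22}. The proof in~\cite{AG23a} takes a limit of that result, using the convergence of subcritical to critical LQG disks established by Aru, Holden, Powell, and Sun~\cite{AHPS23}. We start from the same two results. What is different is the passage to the limit.

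The difficulty is that neither loop lengths nor conditional laws are obviously continuous in $\gamma$. Ang and Gwynne single out the loop around a point sampled from the area measure, and take from~\cite{ACSW24} the conditional law of the surface inside this loop given the decorated annulus outside it. They put a metric on such annuli, prove that both surfaces and the conditional law converge, and finally undo the area bias by Bayes' rule.

None of these steps appears here. Once the subcritical surfaces are scaled to have boundary length $1$, they are i.i.d.\ and independent of the lengths, and this property is automatically inherited by limits in law. We record the positions of the surfaces by conformal maps $\D\to\D$, which range over a compact set. It then remains to show that the limiting maps parametrize exactly the interiors of the CLE$_4$ loops. This takes Carath\'eodory's kernel theorem and one short estimate (Lemma~\ref{lem-short}), which exploits the fact that the area of the critical disk has infinite mean. Apart from the two results above and standard properties of the LQG measures, we use only the law of the area of a subcritical disk~\cite{AG21}, the loop soup construction of CLE~\cite{SW12}, and the mean conformal radius of a CLE loop~\cite{SSW09}. No result of~\cite{AG23a} is used.

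Since all of the loops are treated at once, the proof also shows that the ranked loop lengths converge in law as $\gamma\to2^-$. In~\cite[Section 3.3]{AG23a} this needs a separate argument with infinitely many marked points. We therefore recover the second theorem of that paper as well.

\begin{thm}[{\cite[Theorem 1.2]{AG23a}}] \label{thm-lengths}
Let $\zeta$ be the mean-zero $3/2$-stable process with L\'evy measure $\mathbf 1_{x>0}\,x^{-5/2}\,dx$, started from $0$, and let $\tau$ be its hitting time of $-1$. Weight the law of $\zeta$ by $\tau^{-1}/\E[\tau^{-1}]$. Then the jumps of $\zeta|_{[0,\tau]}$, in decreasing order, have the same joint law as the lengths $\{L^j\}_{j\in\N}$ in Theorem~\ref{thm-main}.
\end{thm}

\begin{remark}
Besides the limiting strategy, we borrow two devices from~\cite{AG23a}: centering an embedding at a point sampled from the area measure, and bounding loop lengths by means of the total area. That the critical area has infinite mean is observed in~\cite[Remark 3.2]{AG23a}, where it is an obstacle rather than a tool. Carath\'eodory convergence is used for limits as $\kappa\to4$ in~\cite{AHPS23} and by Kammerer~\cite{Kam25}. The latter paper extends Theorem~\ref{thm-main} to all of the domains cut out by an exploration of the CLE$_4$. It relies on results of~\cite{AG23a} and on the convergence of the explorations, and we do not reprove this extension.
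\end{remark}

\section{Preliminaries}
\label{sec-prelim}

Throughout, $\gamma\in(\sqrt{8/3},2]$, $\kappa=\gamma^2$, and $Q_\gamma=2/\gamma+\gamma/2$. Fields on $\D$ are viewed as elements of the local Sobolev space $\Hloc$, and finite measures on $\D$ carry the weak topology. Both spaces are Polish.

\subsection{LQG surfaces}
\label{sec-surfaces}

A \textbf{$\gamma$-LQG surface} is a pair $(U,\Phi)$ consisting of a domain and a generalized function on it, where for each conformal map $f:\widetilde U\to U$ we identify $(U,\Phi)$ with
\begin{equation} \label{eqn-coord}
\big(\widetilde U,\ \Phi\circ f+Q_\gamma\log|f'|\big).
\end{equation}
Each representative is called an \textbf{embedding} of the surface.

A GFF-type field $\Phi$ has an LQG area measure $\mu_\Phi$ and an LQG boundary length measure $\nu_\Phi$. See~\cite{DS11} for $\gamma<2$ and~\cite{DRSV14a,DRSV14b,APS19} for $\gamma=2$. \emph{We normalize these measures as in~\cite{AHPS23}}: for $\gamma<2$, both are divided by $2(2-\gamma)$ relative to the usual convention. We use the following standard facts.
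\begin{itemize}
\item The measure $\mu_\Phi$ a.s.\ has no atoms and charges every non-empty open set (see~\cite{DRSV14a} for $\gamma=2$).
\item Adding $\frac2\gamma\log L$ to the field multiplies lengths by $L$ and areas by $L^2$.
\item The map $f$ in~\eqref{eqn-coord} a.s.\ pushes the measures of the new field forward to those of $\Phi$. For the area measure with $\gamma<2$, this holds for all $f$ simultaneously~\cite{SWa16}.
\end{itemize}
The \textbf{boundary length} of a simply connected surface is $\nu_\Phi(\partial\D)$, where $(\D,\Phi)$ is an embedding. It depends only on the surface.\footnote{By Fubini's theorem, a.s.\ the value is unchanged by Haar-a.e.\ automorphism of $\D$. Taking this a.e.\ value as the definition makes the boundary length a function of the equivalence class, so embeddings which depend on the field cause no problem.} The \textbf{LQG length} of a CLE loop $\ell$ is the boundary length of $(U_\ell,\Phi|_{U_\ell})$. When loops are ranked by length, any ties are broken uniformly at random.

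\subsection{The LQG disk}
\label{sec-disk}

\begin{defn} \label{def-disk}
On the strip $\mathcal S=\R\times(0,\pi)$, let $h$ be a free-boundary GFF minus its averages over vertical segments. Independently, let $\{Y_s\}_{s\ge0}$ and $\{Y_{-s}\}_{s\ge0}$ be two independent copies of $B_{2s}-(2/\gamma-\gamma/2)s$ conditioned to stay negative, where $B$ is a standard Brownian motion. Set $\Psi=h+Y_{\operatorname{Re}(\cdot)}$, and weight the law of $\Psi$ by $\nu_\Psi(\partial\mathcal S)^{4/\gamma^2-1}$, normalizing to get a probability measure. The \textbf{$\gamma$-LQG disk with boundary length $L$} is the surface
\[
\Big(\mathcal S,\ \Psi+\tfrac2\gamma\log\big(L/\nu_\Psi(\partial\mathcal S)\big)\Big).
\]
We write $A_\gamma$ for its total area when $L=1$. This is a.s.\ positive and finite.
\end{defn}

We quote two results about these surfaces.

\begin{thm}[{\cite[Lemma 4.5]{AHPS23}}] \label{thm-disk-conv}
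The $\gamma$-LQG disks with boundary length $1$ have embeddings $(\D,\Psi_\gamma)$ such that $(\Psi_\gamma,\mu_{\Psi_\gamma})\to(\Psi_2,\mu_{\Psi_2})$ in law as $\gamma\to2^-$. In particular, $A_\gamma\to A_2$ in law.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{AG21}}] \label{thm-area}
For each $\gamma<2$ there is a constant $b_\gamma>0$ such that $b_\gamma/A_\gamma$ has the gamma distribution with shape $4/\gamma^2$ and scale $1$.
\end{thm}

To turn statements about surfaces into statements about fields, we fix a way of embedding. Let $(U,\Phi)$ be simply connected with finite area. Sample $Z$ from $\mu_\Phi/\mu_\Phi(U)$ and an independent uniform angle $\theta$. The conformal map $f:\D\to U$ with $f(0)=Z$ and $\arg f'(0)=\theta$ is called a \textbf{centering map}. The law of the resulting field~\eqref{eqn-coord} depends only on the surface. When the surface is a $\gamma$-LQG disk with boundary length $1$, we write $\mathsf P_\gamma$ for the joint law of this field and its area measure $\mu_\Phi(f(\cdot))$.

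\subsection{Limits of conformal maps}
\label{sec-maps}

Let $\mathcal H$ be the set of holomorphic maps $\D\to\overline\D$, with the topology of locally uniform convergence. By Montel's theorem, $\mathcal H$ is a compact metrizable space.

\begin{lem} \label{lem-maps}
Suppose that injective maps $f_n\in\mathcal H$ converge to a non-constant map $f$.
\begin{enumerate}[(a)]
\item The map $f$ is conformal onto a subdomain of $\D$. Each compact subset of $f(\D)$ lies in $f_n(\D)$ for all large $n$, and no strictly larger connected open set has this property.
\item If $\Phi_n\to\Phi$ in $\Hloc$ and $Q_n\to2$, then $\Phi_n\circ f_n+Q_n\log|f_n'|\to\Phi\circ f+2\log|f'|$ in $\Hloc$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is Hurwitz's theorem together with Carath\'eodory's kernel theorem~\cite[Theorem 1.8]{Pom92}. For (b), note that $f_n$ and $f_n^{-1}$ converge with all derivatives on compact subsets of $\D$ and $f(\D)$, respectively. So the operators $\Phi\mapsto\Phi\circ f_n$ are equicontinuous on $\Hloc$ and converge on the dense set of smooth functions, while $\log|f_n'|\to\log|f'|$ locally uniformly.
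\end{proof}

\section{Proof of the main results}
\label{sec-proof}

\subsection{Outline of the proof}
\label{sec-outline}

We start from the subcritical theorem. Its statement is not affected by our normalization of lengths.

\begin{thm}[{\cite[Theorem 1.1]{MSW22}}] \label{thm-subcritical}
Let $\gamma\in(\sqrt{8/3},2)$, and draw an independent CLE$_{\gamma^2}$ on a $\gamma$-LQG disk with fixed boundary length. Given the ranked sequence of LQG lengths of the loops, the surfaces which they enclose are conditionally independent $\gamma$-LQG disks with these boundary lengths.
\end{thm}

We will rewrite this as an identity~\eqref{eqn-identity} involving the field, the loop lengths, a sequence of i.i.d.\ disks, and a sequence of conformal maps, and take a joint subsequential limit of all of these. If the $j$th length has a positive limit, then the $j$th map cannot collapse to a constant, since this would create an atom of the area measure. So the identity survives, and the image of the limiting map is the interior of a CLE$_4$ loop. The only other thing that could go wrong is that some CLE$_4$ loop is missed because it arises from loops whose lengths tend to zero. Such loops would enclose a macroscopic area, which is ruled out by Lemma~\ref{lem-short}. At the end, the lengths of the CLE$_4$ loops are read off from the limiting identity.

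\subsection{Proof of Theorem~\ref{thm-main}}
\label{sec-details}

Let $(\Phi_\gamma,\mu_\gamma)$ have law $\mathsf P_\gamma$ and let $\Gamma_\gamma$ be an independent CLE$_{\gamma^2}$ in $\D$. By the conformal invariance of CLE, it suffices to prove Theorem~\ref{thm-main} for the embedding $\Phi_2$.

For $\gamma<2$, let $L_\gamma^1\ge L_\gamma^2\ge\cdots$ be the LQG lengths of the loops and let $U_\gamma^1,U_\gamma^2,\dots$ be the corresponding regions. Choose centering maps $f_\gamma^j:\D\to U_\gamma^j$, conditionally independently for different $j$. Define fields $\Phi_\gamma^j$ on $\D$, with area measures $\mu_\gamma^j$, by
\begin{equation} \label{eqn-identity}
\Phi_\gamma\circ f_\gamma^j+Q_\gamma\log|(f_\gamma^j)'|=\Phi_\gamma^j+\tfrac2\gamma\log L_\gamma^j,
\qquad\text{so that}\qquad
\mu_\gamma\big(f_\gamma^j(\cdot)\big)=(L_\gamma^j)^2\mu_\gamma^j .
\end{equation}
By Theorem~\ref{thm-subcritical},
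\begin{equation} \label{eqn-iid}
\text{the pairs $(\Phi_\gamma^j,\mu_\gamma^j)$, $j\in\N$, are i.i.d.\ with law $\mathsf P_\gamma$ and independent of $\{L_\gamma^j\}_{j\in\N}$.}
\end{equation}
Moreover,
\begin{equation} \label{eqn-P-conv}
\mathsf P_\gamma\to\mathsf P_2\quad\text{weakly as $\gamma\to2^-$.}
\end{equation}
Indeed, the convergence in Theorem~\ref{thm-disk-conv} holds jointly with a point $Z\in\D$ sampled from the area measure and a uniform angle $\theta$. The centering map is a M\"obius transformation which depends continuously on $(Z,\theta)$, so the pulled-back measures converge, and so do the fields by Lemma~\ref{lem-maps}(b).

We now show that short loops enclose small areas, uniformly as $\gamma\to2^-$.

\begin{lem} \label{lem-short}
Let $E_\gamma(r,\delta)$ be the event that $\mu_\gamma(U_\gamma^j)\le\delta$ for every $j$ with $L_\gamma^j\le r$. For each $\delta>0$,
\[
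\lim_{r\to0}\,\liminf_{\gamma\to2^-}\,\P[E_\gamma(r,\delta)]=1 .
\]
\end{lem}
\begin{proof}
As $\gamma\to2^-$, the variable $A_\gamma$ converges in law to $A_2\in(0,\infty)$ by Theorem~\ref{thm-disk-conv}, and $b_\gamma/A_\gamma$ converges in law to a standard exponential variable by Theorem~\ref{thm-area}. Hence $b_\gamma$ has a limit $b_2\in(0,\infty)$, and $b_2/A_2$ is standard exponential. In particular, $\E[A_2]=\infty$.

Fix $\lambda>0$. By monotone convergence, $s^{-1}(1-\E[e^{-\lambda sA_2}])\to\infty$ as $s\to0$. So for each small enough $r>0$, the inequality
\[
\E\big[e^{-\lambda r^2A_\gamma}\big]<e^{-b_\gamma r^2/\delta}
\]
holds for $\gamma=2$, and therefore for all $\gamma$ close enough to $2$. For such $r$ and $\gamma$, and for all $t\in(0,r^2]$,
\begin{equation} \label{eqn-compare}
\E\big[e^{-\lambda tA_\gamma}\big]\le\E\big[e^{-\lambda r^2A_\gamma}\big]^{t/r^2}\le e^{-b_\gamma t/\delta}\le\P[tA_\gamma\le\delta].
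\end{equation}
The first inequality is Jensen's. The last holds because $b_\gamma/A_\gamma$ is a gamma variable with shape at least $1$, so it stochastically dominates a standard exponential.

Given the lengths, the areas $\mu_\gamma(U_\gamma^j)$ are independent, and the $j$th has the law of $tA_\gamma$ with $t=(L_\gamma^j)^2$. Multiplying~\eqref{eqn-compare} over all $j$ with $L_\gamma^j\le r$ and then averaging over the lengths gives
\[
\P[E_\gamma(r,\delta)]\ge\E\Big[\exp\Big(-\lambda\sum_{j\,:\,L_\gamma^j\le r}\mu_\gamma(U_\gamma^j)\Big)\Big]\ge\E\big[e^{-\lambda\mu_\gamma(\D)}\big].
\]
As $\gamma\to2^-$, the right side tends to $\E[e^{-\lambda A_2}]$, which is arbitrarily close to $1$ when $\lambda$ is small.
\end{proof}

Next we record the convergence of the CLE in a convenient form. Let $\mathcal K$ be the countable family of non-empty finite unions of closed balls in $\D$ with rational centers and positive rational radii. Say that $\Gamma$ \textbf{encloses} $K$ if $K\subset U_\ell$ for a single loop $\ell\in\Gamma$. The regions $U_\ell$ are the connected components of the union of the enclosed sets $K\in\mathcal K$. We may therefore identify $\Gamma$ with the point of the compact space $\{0,1\}^{\mathcal K}$ which records the sets that it encloses. The idea of the following proof is taken from~\cite[Appendix A]{ACSW24}; see also~\cite{MS22}.

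\begin{lem} \label{lem-cle}
If $\gamma_n\uparrow2$, then $\Gamma_{\gamma_n}\to\Gamma_2$ in law in $\{0,1\}^{\mathcal K}$.
\end{lem}
\begin{proof}
By~\cite[Theorems 1.5 and 1.6]{SW12}, for $\kappa\in(8/3,4]$ the CLE$_\kappa$ loops are the outer boundaries of the outermost clusters of a Brownian loop soup whose intensity increases with $\kappa$. Couple the soups so that they increase. For rational $z\in\D$, let $U_\gamma(z)$ be the region of $\Gamma_\gamma$ which contains $z$. The domains $U_{\gamma_n}(z)$ then increase to a simply connected domain $V\subset U_2(z)$. By~\cite{SSW09}, the conformal radius seen from $z$ satisfies
\[
\E\big[\CR(z,U_\gamma(z))\big]=(1-|z|^2)\,\frac{-\cos(4\pi/\kappa)}{\cosh\big(\pi\sqrt{8/\kappa-(1-4/\kappa)^2}\big)},
\]
which is continuous at $\kappa=4$. Since $\CR(z,U_{\gamma_n}(z))\le\CR(z,V)\le\CR(z,U_2(z))$, the last two quantities are a.s.\ equal. Hence $V=U_2(z)$ by the Schwarz lemma. By compactness, a.s.\ each $K\in\mathcal K$ enclosed by $\Gamma_2$ is enclosed by $\Gamma_{\gamma_n}$ for all large $n$. By monotonicity, no other $K$ is enclosed by any $\Gamma_{\gamma_n}$.
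\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\gamma_n\uparrow2$, and write $n$ in place of $\gamma_n$ in subscripts. The tuples
\[
\Big(\Phi_n,\ \mu_n,\ \Gamma_n,\ \big\{(\Phi_n^j,\mu_n^j,L_n^j,f_n^j)\big\}_{j\in\N}\Big)
\]
are tight. Indeed, the fields and measures are tight by~\eqref{eqn-P-conv}, and the other coordinates lie in the compact spaces $\{0,1\}^{\mathcal K}$, $[0,\infty]$, and $\mathcal H$. After passing to a subsequence and applying Skorokhod's representation theorem, we may assume that the tuples converge a.s. We denote the limits by dropping the subscript $n$.

Independence is preserved under convergence in law. So by~\eqref{eqn-P-conv} and Lemma~\ref{lem-cle}, the pair $(\Phi,\mu)$ has law $\mathsf P_2$ and $\Gamma$ is an independent CLE$_4$. Likewise, by~\eqref{eqn-iid},
\begin{equation} \label{eqn-iid-limit}
\text{the pairs $(\Phi^j,\mu^j)$, $j\in\N$, are i.i.d.\ with law $\mathsf P_2$ and independent of $\{L^j\}_{j\in\N}$.}
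\end{equation}
Fatou's lemma and~\eqref{eqn-identity} give $\sum_j(L^j)^2\mu^j(\D)\le\mu(\D)<\infty$. The $\mu^j(\D)$ are positive and i.i.d., and the $L^j$ are non-increasing, so a.s.\ the $L^j$ are finite and tend to $0$. All assertions below hold almost surely.

\medskip
\noindent\emph{Step 1: if $L^j>0$, then $f^j$ is conformal and}
\begin{equation} \label{eqn-identity-limit}
\Phi\circ f^j+2\log|(f^j)'|=\Phi^j+\log L^j .
\end{equation}
Suppose that $f^j$ is a constant $w\in\overline\D$. Any closed ball $B$ centered at $w$ contains $f_n^j(\frac12\D)$ for large $n$. By~\eqref{eqn-identity} and the portmanteau theorem,
\[
\mu(B\cap\D)\ge\limsup_{n\to\infty}\mu_n\big(f_n^j(\tfrac12\D)\big)\ge(L^j)^2\mu^j(\tfrac12\D)>0 .
\]
The lower bound does not depend on $B$, which is impossible since $\mu$ is a finite measure on $\D$ with no atoms. Thus $f^j$ is not constant, and Lemma~\ref{lem-maps} lets us pass to the limit in~\eqref{eqn-identity}.

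\medskip
\noindent\emph{Step 2: if $L^j>0$, then $f^j(\D)=U_{\ell^j}$ for a loop $\ell^j\in\Gamma$, and these loops are distinct.}
Fix a ball $B\in\mathcal K$ contained in $f^j(\D)$. By Lemma~\ref{lem-maps}(a), $B\subset U_n^j$ for all large $n$. Since $\Gamma_n\to\Gamma$, it follows that $B\subset U_{\ell^j}$ for some $\ell^j\in\Gamma$. Now let $K\in\mathcal K$. For all large $n$, the set $K\cup B$ is enclosed by $\Gamma_n$ if and only if it is enclosed by $\Gamma$. In other words, for all large $n$,
\begin{equation} \label{eqn-same-sets}
K\subset U_n^j\quad\Longleftrightarrow\quad K\subset U_{\ell^j}.
\end{equation}
The forward implication, applied to balls in $f^j(\D)$, gives $f^j(\D)\subset U_{\ell^j}$. The reverse implication shows that each compact subset of $U_{\ell^j}$ lies in $U_n^j=f_n^j(\D)$ for all large $n$. So $f^j(\D)=U_{\ell^j}$ by the maximality in Lemma~\ref{lem-maps}(a). The regions $U_n^j$ are disjoint for different $j$, so~\eqref{eqn-same-sets} also shows that the loops $\ell^j$ are distinct.

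\medskip
\noindent\emph{Step 3: every loop of $\Gamma$ is one of the $\ell^j$.}
The probability that $E_n(r,\delta)$ occurs for infinitely many $n$ is at least $\liminf_n\P[E_n(r,\delta)]$. So by Lemma~\ref{lem-short}, for every rational $\delta>0$ there is a random $r>0$ such that $E_n(r,\delta)$ occurs for infinitely many $n$.

Let $\ell\in\Gamma$ and fix a ball $B\in\mathcal K$ contained in $U_\ell$. Since $\mu$ charges the interior of $B$, there is a rational $\delta>0$ such that for all large $n$ we have $\mu_n(B)>\delta$. For all large $n$ we also have $B\subset U_n^{j_n}$ for some index $j_n$. With $r$ as above, it follows that $L_n^{j_n}>r$ for infinitely many $n$. Choose $N$ with $L^N<r$. Then $L_n^N<r$ for large $n$, so all but finitely many of these $n$ have $j_n<N$. Hence there is a single $j<N$ such that $B\subset U_n^j$ and $L_n^j>r$ for infinitely many $n$. Then $L^j\ge r>0$, and~\eqref{eqn-same-sets} gives $B\subset U_{\ell^j}$. Thus $\ell=\ell^j$.

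\medskip
\noindent\emph{Conclusion.}
Since $\Gamma$ has infinitely many loops, Steps 2 and 3 show that every $L^j$ is positive and that $\{\ell^j\}_{j\in\N}$ enumerates $\Gamma$. By~\eqref{eqn-identity-limit}, the LQG surface $(U_{\ell^j},\Phi|_{U_{\ell^j}})$ is equal to $(\D,\Phi^j+\log L^j)$. As $(\D,\Phi^j)$ has boundary length $1$, the loop $\ell^j$ has LQG length $L^j$, so the enumeration is by decreasing length. (Shuffling tied indices uniformly at random does not affect~\eqref{eqn-iid-limit}.) By~\eqref{eqn-iid-limit}, given $\{L^j\}_{j\in\N}$ the surfaces $(\D,\Phi^j+\log L^j)$ are independent critical LQG disks with boundary lengths $L^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-lengths}}
\label{sec-lengths}

For $\beta\in[3/2,2)$, let $\zeta_\beta$ be the mean-zero $\beta$-stable process with L\'evy measure $\mathbf 1_{x>0}\,x^{-\beta-1}\,dx$, started from $0$. Let $\tau_\beta$ be its hitting time of $-1$, and let $X_\beta$ be the decreasing sequence of its jumps on $[0,\tau_\beta]$. The subcritical counterpart of Theorem~\ref{thm-lengths} is the following; see~\cite[Proposition 4.1]{ACSW24} for this formulation.

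\begin{thm}[\cite{MSW22,BBCK18,CCM20}] \label{thm-subcritical-lengths}
For $\gamma\in(\sqrt{8/3},2)$ and $\beta=4/\gamma^2+1/2$, the law of $\{L_\gamma^j\}_{j\in\N}$ is that of $X_\beta$ weighted by $\tau_\beta^{-1}/\E[\tau_\beta^{-1}]$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-lengths}]
The sequence $\gamma_n\uparrow2$ in the proof of Theorem~\ref{thm-main} was arbitrary. That proof therefore shows that $\{L_\gamma^j\}_{j\in\N}$ converges in law, in the product topology, to the ranked LQG lengths of the CLE$_4$ loops. It remains to let $\beta\to3/2$ in Theorem~\ref{thm-subcritical-lengths}.

For $u\ge0$ we have $\E[e^{-u\zeta_\beta(1)}]=\exp(c_\beta u^\beta)$, where $c_\beta=\int_0^\infty(e^{-x}-1+x)x^{-\beta-1}\,dx$ is continuous in $\beta$. Hence $\zeta_\beta\to\zeta$ in law in the Skorokhod topology~\cite[Theorem 13.17]{Kal97}. Almost surely, $\zeta$ is continuous at $\tau$, stays away from $-1$ on compact subsets of $[0,\tau)$, and goes below $-1$ immediately after $\tau$. So $(\tau_\beta,X_\beta)\to(\tau,X_{3/2})$ in law by the continuous mapping theorem. Finally, by~\cite[Theorem VII.1]{Ber96},
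\[
\E[\tau_\beta^{-1}]=\int_0^\infty\E[e^{-q\tau_\beta}]\,dq=\int_0^\infty e^{-(q/c_\beta)^{1/\beta}}\,dq ,
\]
which is finite and continuous in $\beta$. The weights $\tau_\beta^{-1}$ are therefore uniformly integrable along any sequence $\beta\to3/2$, and the weighted laws converge as well.
\end{proof}

\end{document}
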